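# Diagram induction by counting letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diagram induction theorem of Landsberg and Manivel lifts constituents of tensor products and Schur powers from a Dynkin subdiagram to the whole diagram. We prove all of it, with equality of multiplicities and the exact support of the induced weight, from the first two facts of highest weight theory. The proof counts how often each lowering operator occurs in a tensor. An independent appendix gives a short proof of their theorem on $2\times2\times2$ hypermatrices.

## 1. The theorem

Let $\mathfrak g$ be a complex semisimple Lie algebra. Its Chevalley generators $e_i,f_i,h_i$, simple roots $\alpha_i$ and fundamental weights $\omega_i$ are indexed by the nodes of its Dynkin diagram. For $i\ne j$ we have $\alpha_i(h_j)\le 0$, with strict inequality exactly when $i$ and $j$ are adjacent. The *support* of a weight $\mu$ is $\{i:\mu(h_i)\neq0\}$.

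Fix a set $I$ of nodes. Its *border* $\partial I$ consists of the nodes outside $I$ that are adjacent to $I$. Let $\mathfrak f$ be the semisimple subalgebra generated by the $e_i,f_i$ with $i\in I$. Its simple roots are the restrictions of the $\alpha_i$, $i\in I$. A weight $\eta$ of $\mathfrak f$ is also regarded as the weight $\sum_{i\in I}\eta(h_i)\omega_i$ of $\mathfrak g$. We write $V_\mu$ and $W_\mu$ for the irreducible modules of highest weight $\mu$ over $\mathfrak g$ and $\mathfrak f$ respectively.

Let $\lambda_1,\dots,\lambda_s$ be dominant integral weights supported in $I$, and put $\Lambda=\lambda_1+\dots+\lambda_s$. Call a node $i$ *marked* if $\Lambda(h_i)>0$. Let $(M,N)$ be either of the pairs
$$
(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_s},\; W_{\lambda_1}\otimes\dots\otimes W_{\lambda_s}),
\qquad
(S_PV_\lambda,\;S_PW_\lambda).
$$
In the second case $P$ is a partition of $s$, $S_P$ is the Schur functor, and every $\lambda_a$ equals $\lambda$.

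**Theorem 1 (diagram induction).** *Suppose $W_\eta$ occurs in $N$. Write $\eta=\Lambda-\sum_{i\in I}n_i\alpha_i$ as weights of $\mathfrak f$, with integers $n_i\ge0$. Let $\tilde\eta$ be the expression on the right, read as a weight of $\mathfrak g$.*

**(a)** *$V_{\tilde\eta}$ occurs in $M$, with the same multiplicity as $W_\eta$ in $N$.*

**(b)** *We have $\displaystyle\tilde\eta=\eta+\sum_{j\in\partial I}\Big(\sum_{i\in I}n_i\,|\alpha_i(h_j)|\Big)\omega_j$.*

**(c)** *If $\eta=0$, the support of $\tilde\eta$ is exactly $\partial I^*$, where $I^*$ is the union of the connected components of $I$ that contain a marked node. In particular, it is exactly $\partial I$ if every component contains a marked node.*

This contains all three parts of [LM, Theorem 2.1]. Their part 1 is (a) and (c) for Schur powers. Their part 2 is (a) and (b) for Schur powers. Their part 3 is the tensor product case.

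The condition that every component be marked is tacit in [LM]. It holds whenever $I$ is connected and $\Lambda\neq0$, and it cannot be dropped. For example, take $\mathfrak g=\mathfrak{sl}_5$, $I=\{1,4\}$ and $\lambda=\omega_1$. Then $\bigwedge^2W_\lambda$ is trivial and $\partial I=\{2,3\}$, but $\bigwedge^2V_\lambda=V_{\omega_2}$ is irreducible.

## 2. Earlier proofs, and what is new

Passing to a part of a marked diagram is an idea of Dynkin [D]. I know three routes to the theorem or to parts of it.

1. **Characters.** Landsberg and Manivel [LM] compare Kostant's multiplicity formulas for $\mathfrak g$ and $\mathfrak f$. They then run a character subtraction algorithm for both algebras in parallel. They write out the case of two tensor factors, and their proof does not address why every border node occurs in (c). They also give an interpretation by homogeneous vector bundles.

2. **Geometry.** For tensor products, (a) with its equality of multiplicities is a special case of Roth's reduction theorem [Ro], which Ressayre [Re] extended to branching problems. These results are much more general and use the geometry of flag varieties.

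3. **Highest weight vectors.** The simplest earlier argument I know is that of Bravi, Gandini, Maffei and Ruzzi [BGMR, Lemma 7]. For two tensor factors, they show that a constituent occurs for the Levi subgroup if and only if it occurs for the whole group. To go up, they write a highest weight vector using enveloping algebras and commute the remaining raising operators past this expression. To go down, they observe that only the $f_i$ with $i\in I$ can appear. The upward implication for any number of factors is [G, Lemma 1.15]. These lemmas do not treat Schur powers or (c).

What is new here is a single short proof of the whole theorem, including the general form of (c). It uses no character formula, Weyl group or geometry. It also simplifies the third route in two places.

- **The commutation step is removed.** The observation used in [BGMR] only for going down is enough by itself. It shows that the two spaces of highest weight vectors are *the same subspace*. Both implications, the multiplicities and the case of Schur powers follow at once.
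- **The support needs no further input.** The standard way to obtain (c) would be to invoke the strict positivity of the inverse of an indecomposable Cartan matrix. Since the $n_i$ count letters, they are already nonnegative, and the formula that proves (b) also proves (c).

The saving over [LM] is large. The saving over [BGMR] on the part they treat is modest, because their argument is already short. The individual devices are standard: in particular, the connectivity argument for (c) is the familiar one from the theory of Cartan matrices (compare [K, Chapter 4]). None of these works is used in the proof.

## 3. The proof

We use two textbook facts [H, §§6.3 and 20], each for both $\mathfrak g$ and $\mathfrak f$.

**(H1)** An irreducible module with highest weight vector $v$ of weight $\mu$ is spanned by the vectors $f_{i_1}\cdots f_{i_r}v$. Such a vector has weight $\mu-\alpha_{i_1}-\dots-\alpha_{i_r}$.

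**(H2)** In a finite-dimensional module, consider the space of vectors of weight $\mu$ killed by all the $e_i$. Each nonzero one generates an irreducible module of highest weight $\mu$. The dimension of the space is the multiplicity of that module.

**Proof of Theorem 1.** By (H2), a highest weight vector $v_a\in V_{\lambda_a}$ generates a copy of $W_{\lambda_a}$ under $\mathfrak f$. So $T'=\bigotimes_a W_{\lambda_a}$ is a subspace of $T=\bigotimes_a V_{\lambda_a}$. We have $M=\pi T$ and $N=\pi T'$, where $\pi$ is the identity or a Young symmetrizer. In either case $\pi$ commutes with $\mathfrak g$. Put $n_j=0$ for $j\notin I$.

**(a)** By (H1), $T$ is spanned by the tensors $x_1v_1\otimes\dots\otimes x_sv_s$, where the $x_a$ are words in the letters $f_i$. The subspace $T'$ is spanned by those that use only letters with $i\in I$. The weight of such a tensor is $\Lambda$ minus one $\alpha_i$ for each occurrence of $f_i$.

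The simple roots of $\mathfrak g$ are linearly independent, as are those of $\mathfrak f$. Hence the $\tilde\eta$-weight space of $T$ and the $\eta$-weight space of $T'$ are both equal to
$$
E=\operatorname{span}\{x_1v_1\otimes\dots\otimes x_sv_s:\ \text{each } f_i \text{ occurs exactly } n_i \text{ times in total}\}.
$$
For $j\notin I$ we have $e_jE=0$, since a tensor of weight $\tilde\eta+\alpha_j$ would need $-1$ occurrences of $f_j$.

Thus $\pi E\subseteq E$ is both the $\tilde\eta$-weight space of $M$ and the $\eta$-weight space of $N$, and its highest weight vectors for $\mathfrak g$ and for $\mathfrak f$ are the same. Now (H2) gives (a).

**(b)** For $j\in I$ we have $\tilde\eta(h_j)=\eta(h_j)$ by definition. Call a node $i$ *used* if $n_i>0$. For every unused node $j$,
$$
\tilde\eta(h_j)=\Lambda(h_j)+\sum_{i}n_i\,|\alpha_i(h_j)|. \tag{1}
$$
Every $j\notin I$ is unused and has $\Lambda(h_j)=0$. For such $j$ the sum vanishes unless $j\in\partial I$. This gives (b).

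**(c)** Let $\eta=0$. If $j\in I$ is unused, the left side of (1) is zero, so $j$ is unmarked and has no used neighbour. Hence a component of $I$ with one unused node is entirely unused and unmarked. So every node of $I^*$ is used.

If a component $K$ has no marked node, then $\sum_{i\in K}n_i\alpha_i$ vanishes on every $h_j$ with $j\in K$. By linear independence of the simple roots of the diagram $K$, no node of $K$ is used.

The used nodes are therefore exactly those of $I^*$. By (b), the support of $\tilde\eta$ is $\partial I^*$. ∎

## Appendix. The hypermatrix theorem

The introduction of [LM] also singles out their Theorem 6.2. They prove it using the Cauchy, Jacobi–Trudi and Clebsch–Gordan formulas and a lattice point count. Here is a direct proof, independent of the sections above. The covariants that appear are those of Le Paige (1881; see [TLT, §5.2]), and normalizing by a unipotent group is a classical method of invariant theory.

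Let $V=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, a self-dual module over $SL_2^3$. Let $U$ be the product of the three standard unipotent subgroups, and let $\mathfrak S_3$ permute the factors. Write $[\mu]$ for the irreducible module of highest weight $\mu\in\mathbb Z_{\ge0}^3$, with the Cartan product $[\mu][\nu]=[\mu+\nu]$. Let $\phi$ be the linear map that sends $[\mu]$ to the sum of its distinct permutations.

**Theorem 2.** *The algebra $\mathbb C[V]^{U\rtimes\mathfrak S_3}$ is a polynomial algebra on generators of degrees $1,2,3,4,4$, and*
$$
\sum_{k\ge0}t^kS^kV=\phi\,\frac1{(1-t[111])(1-t^2[200])(1-t^3[111])(1-t^4)(1-t^4[220])}.
$$

The modules called $\mathfrak g$ and $V_2$ in [LM] are $\phi[200]$ and $\phi[220]$.

**Proof.** Identify $V$ with $\mathbb C[\epsilon_1,\epsilon_2,\epsilon_3]/(\epsilon_1^2,\epsilon_2^2,\epsilon_3^2)$, so that $U$ acts by multiplication by the elements $\prod_i(1+z_i\epsilon_i)$. With $\{i,j,k\}=\{1,2,3\}$, write a point of $V$ as
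$$
a+\sum_i b_i\epsilon_i+\sum_i c_i\epsilon_j\epsilon_k+d\,\epsilon_1\epsilon_2\epsilon_3 .
$$
Put
$$
p=b_1b_2b_3,\qquad \ell=ad-\sum_i b_ic_i,\qquad q_i=ac_i-b_jb_k,\qquad r=a\ell+2p .
$$
If $a\neq0$, the orbit of this point contains exactly one point with all $b_i=0$. It is obtained by taking $z_i=-b_i/a$, and it equals
$$
a+\sum_i \frac{q_i}{a}\,\epsilon_j\epsilon_k+\frac r{a^2}\,\epsilon_1\epsilon_2\epsilon_3 .
$$
So $a,q_i,r$ are $U$-invariant, and $\mathbb C[V]^U\subseteq\mathbb C[a^{\pm1},q_1,q_2,q_3,r]$. Expanding gives
$$
r^2+4q_1q_2q_3=a^2\Delta,\qquad
\Delta=\ell^2+4pd+4ac_1c_2c_3-4\sum_{i<j}b_ib_jc_ic_j. \tag{2}
$$
Hence $\Delta$, which is Cayley's hyperdeterminant, is also $U$-invariant.

We claim that the products
$$
a^ur^v\Delta^wq_1^{m_1}q_2^{m_2}q_3^{m_3},\qquad u,v,w\ge0,\quad \min(m_1,m_2,m_3)=0, \tag{3}
$$
form a basis of $\mathbb C[V]^U$. Using (2) to eliminate $q_1q_2q_3$, we can write every invariant as a combination of such products if we allow $u\in\mathbb Z$.

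At $a=0$, the term of $r^v\Delta^wq_1^{m_1}q_2^{m_2}q_3^{m_3}$ of highest degree in $d$ is a nonzero multiple of
$$
d^w\,p^{\,v+w+m_1+m_2+m_3}\,b_1^{-m_1}b_2^{-m_2}b_3^{-m_3}.
$$
This monomial determines $w$, then the $m_i$ (as their minimum is $0$), then $v$. So the products with $u=0$ are linearly independent modulo $a$. Consequently, the order in $a$ of any nontrivial combination is the least $u$ that occurs in it. Such a combination is therefore nonzero, and it is a polynomial only if every $u$ is nonnegative. This proves the claim.

The group $\mathfrak S_3$ fixes $a,r,\Delta$ and permutes the $q_i$. Each orbit in the basis (3) has exactly one member with $m_1\ge m_2\ge m_3=0$. These members are the monomials in
$$
a,\quad q_1,\quad r,\quad \Delta,\quad q_1q_2,
$$
which have degrees $1,2,3,4,4$ and weights $111,\,200,\,111,\,000,\,220$. The weight of (3) is $(u+v)(1,1,1)+2(m_1,m_2,m_3)$, so each distinct permutation of this weight occurs exactly once in the orbit. By (H2), this gives the stated series.

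Finally, the orbit sums form a basis of the $\mathfrak S_3$-invariants. This algebra is therefore generated by $a,r,\Delta$ and the elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$ of the $q_i$. By (2), $\sigma_3$ is redundant. Counting orbits gives the Hilbert series $1/\big((1-t)(1-t^2)(1-t^3)(1-t^4)^2\big)$. Hence the five generators $a,\sigma_1,r,\Delta,\sigma_2$ are algebraically independent. ∎
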